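\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Fractional Packings of Alternating Cycles and\\ Small Forcing Sets in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a perfect matching of a graph $G$. A subset of $M$ is a forcing set if it lies in no other perfect matching, or equivalently, if it meets every $M$-alternating cycle. Every forcing set has size at least the maximum value $\nu^*$ of a fractional packing of alternating cycles. We give a polynomial-time algorithm that finds a forcing set of size $O(\nu^*\log \nu^*\log\log \nu^*)$ in an arbitrary graph. For bipartite graphs this is Seymour's theorem on fractional packings of directed cycles (Combinatorica, 1995), so removing bipartiteness costs only a constant factor. The bound is optimal up to the $\log\log$ factor. As an application, we obtain an $O(\log n\log\log n)$-approximation for minimum forcing sets and for feedback vertex sets in bidirected graphs. The main step is to show that a ball grown by the blossom algorithm has a small boundary at some radius, however deeply its blossoms are nested. The same step shows that a fractional form of Menger's theorem holds in bidirected graphs up to a factor of $6$, although the integral form fails by an unbounded factor.
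\end{abstract}

\section{Introduction}
Given a graph $G=(V,E)$ with a perfect matching $M$, a cycle is \emph{alternating} if its edges are alternately in $M$ and outside $M$. A set $F\subseteq M$ is a \emph{forcing set} if $M$ is the only perfect matching containing $F$. This happens exactly when every alternating cycle has an edge in $F$. The smallest size of a forcing set is the \emph{forcing number}, denoted by $f(G,M)$. A \emph{fractional packing} assigns nonnegative weights to the alternating cycles so that each edge of $M$ lies in cycles of total weight at most $1$. Its \emph{value} is the sum of all weights, and we denote the maximum value by $\nu^*(G,M)$. Clearly $\nu^*(G,M)\le f(G,M)$.

In this paper, we study how large $f(G,M)$ can be in terms of $\nu^*(G,M)$. For $k\ge 1$, let
\[
\rho(k):=k\,\log(4k)\,\log\log(4k),
\]
where logarithms are to base $2$. We prove the following.

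\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For every graph $G$ and perfect matching $M$ with at least one alternating cycle,
\[
f(G,M)\le c\,\rho\big(\nu^*(G,M)\big).
\]
Moreover, a forcing set within this bound can be found in deterministic polynomial time.
\end{theorem}

The theorem has two immediate consequences. First, the forcing number of a perfect matching in an $n$-vertex graph can be approximated within a factor of $O(\log n\log\log n)$. Second, if every alternating cycle has at least $g\le |M|$ edges in $M$, then $f(G,M)\le c\,\rho(|M|/g)$. Thus a large forcing number implies that there is a short alternating cycle.

When $G$ is bipartite, orienting its edges from one side to the other and contracting $M$ turns alternating cycles into directed cycles, and every digraph arises in this way. The bipartite case of Theorem~\ref{thm:main} is therefore the following theorem of Seymour, which was made algorithmic by Even, Naor, Schieber and Sudan. We state it in its dual form.

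\begin{theorem}[\cite{Seymour95,ENSS98}]\label{thm:seymour}
There is an absolute constant $c_0$ with the following property. Suppose the vertices of a digraph have nonnegative rational weights of total $k\ge1$, and every directed cycle has weight at least $1$. Then one can find in polynomial time a set of at most $c_0\,\rho(k)$ vertices that meets every directed cycle.
\end{theorem}

There are digraphs in which $\Omega(k\log k)$ vertices are needed \cite{Seymour95}, so Theorem~\ref{thm:main} is optimal up to the $\log\log$ factor. For non-bipartite graphs, we know of no earlier published bound on $f(G,M)$ as a function of $\nu^*(G,M)$, and of no earlier polylogarithmic approximation for $f(G,M)$.

The proof of Theorem~\ref{thm:seymour} rests on the fact that each layer of a breadth-first search separates the earlier layers from the later ones. For alternating paths in a general graph, the analogous argument breaks down, because an initial segment of a shortest alternating path need not be shortest. It is not even clear that long paths between two vertices can be destroyed by few deletions. Our second result shows that they can. Fractional packings of augmenting paths are defined as for cycles, with capacity $1$ on each matching edge.

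\begin{theorem}\label{thm:paths}
Let $N$ be a matching of a graph $G$ that covers all vertices except two nonadjacent ones. If every fractional packing of $N$-augmenting paths has value at most $k$, then some set of at most $6k$ edges of $N$ meets every $N$-augmenting path.
\end{theorem}

Graphs with a perfect matching correspond to bidirected graphs in the same way that bipartite ones correspond to digraphs. In this language, Theorem~\ref{thm:main} bounds feedback vertex sets and Theorem~\ref{thm:paths} is an approximate max-flow min-cut theorem (Corollary~\ref{cor:bidirected}). Both theorems concern the number of deleted edges. We do not treat the version in which the edges have different costs.

\subsection{Proof overview}
We describe the steps leading to Theorem~\ref{thm:main}. Theorem~\ref{thm:paths} follows from the first three.

\paragraph{Reduction to large girth}
By linear programming duality, the edges of $M$ have lengths of total $\nu^*(G,M)$ under which every alternating cycle has length at least $1$. After subdividing edges, we may assume that every alternating cycle has at least $g$ matching edges and that $G$ has $O(g\,\nu^*(G,M))$ vertices.

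\paragraph{Growing a ball}
We remove one edge of $M$ and run the primal-dual blossom search from one of its ends. The search gives a vertex $x$ a label $\lambda(x)$, which is the number of matching edges on an even alternating path from the root to $x$. Let $D$ be the set of vertices with label less than $t$, and let $X$ consist of the other vertices reached by time $t$. Ideally, each vertex of $X$ is matched into its own odd component of $G[D]$. Then $X$ is a barrier in the sense of Tutte's theorem, and no alternating cycle can leave the ball. We obtain this structure by deleting the matching edges at which it fails.

\paragraph{Hidden and crossed blossoms}
The structure fails at a blossom while an alternating path is running through it backwards, towards its base. We then call the blossom \emph{crossed}. Nested blossoms can be crossed one after another, so charging these deletions to their vertices may charge one vertex many times. To avoid this, we look ahead in the search. A blossom that is only partly inside $D$, and has no neighbor in the rest of $D$, is called \emph{hidden}. It can be removed from the ball by deleting one edge, and nothing inside it has to be paid for. The times at which a blossom is crossed are mirror images of times at which it is hidden. The key lemma (Lemma~\ref{lem:count}) uses this symmetry to bound the cost over all times $t$ by the number of vertices in the blossom.

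\paragraph{Recursion}
Once the ball is cut out, the alternating cycles through its barrier are described by a digraph, to which we apply Theorem~\ref{thm:seymour}. Every other cycle lies outside the ball or inside a single blossom. We choose the root so that no blossom has more than half of the vertices, choose a radius at which the ball grows slowly, and recurse.

\subsection{Related work}
\paragraph{Forcing sets}
Forcing sets arose in the study of Kekul\'e structures \cite{HKZ91}. Computing $f(G,M)$ is NP-hard even for bipartite graphs of maximum degree $3$ \cite{AMM04}. Under the Unique Games Conjecture it has no constant-factor approximation, since the same holds for directed feedback vertex set \cite{Svensson13}. In planar bipartite graphs, $f(G,M)$ equals the maximum number of disjoint alternating cycles \cite{PK98}. In arbitrary bipartite graphs it is bounded by a function of that number \cite{RRST96}. These two packing results are statements about digraphs.

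\paragraph{Bidirected and skew-symmetric graphs}
Alternating \emph{walks} in a general graph are the walks of a digraph with two vertices for each matching edge. This does not reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:seymour}. For example, two triangles joined by an edge have a unique perfect matching and a closed alternating walk. Goldberg and Karzanov \cite{GK96} developed algorithms and duality for the walks that are paths, and Babenko \cite{Babenko06} described the graphs with no alternating cycle. Bowler, Ghorbani, Gut, Jacobs and Reich \cite{BGGJR23} showed that a bidirected graph may have no two disjoint paths between two vertex sets, while arbitrarily many vertices are needed to separate the sets. Hence the packing in Theorem~\ref{thm:paths} cannot be required to be integral.

\paragraph{Earlier techniques}
The search in Section~\ref{sec:search} is one phase of Edmonds' weighted matching algorithm \cite{Edmonds65}. Its use for shortest alternating paths is standard \cite{GK96,Gabow17}, and its labels and shrinking times correspond to the levels and tenacities of Micali and Vazirani \cite{MV80}. Contracting the odd components of a barrier to get a bipartite graph is classical \cite{LP86}. Our choice of radius follows the region-growing method of Leighton and Rao \cite{LR99}, as refined by Seymour \cite{Seymour95}. Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO22} grow alternating trees in strong non-bipartite expanders by passing to a random bipartition. The new ingredient here is the count of hidden and crossed blossoms, which applies to every graph.

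\paragraph{Organization}
Section~\ref{sec:prelim} contains notation and the reduction to large girth. Section~\ref{sec:search} describes the search. In Section~\ref{sec:count}, we prove the key lemma. In Section~\ref{sec:cut}, we use it to cut out a ball and prove Theorem~\ref{thm:paths}. In Section~\ref{sec:girth}, we prove Theorem~\ref{thm:main}. Section~\ref{sec:bidirected} gives the application to bidirected graphs.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and loopless, and may have parallel edges. For an edge set $F$, denote by $V(F)$ the set of ends of its edges. When a matching is fixed, we denote by $z'$ the vertex matched to $z$, and call an unmatched vertex \emph{exposed}. An \emph{even path} is an alternating path that either has no edges, or starts with a non-matching edge and ends with a matching edge. An \emph{augmenting path} is an alternating path between two exposed vertices. Paths and cycles do not repeat vertices.

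\begin{lemma}\label{lem:lp}
Given a perfect matching $M$ of $G$, one can find in polynomial time a rational vector $x\in\R^M_{\ge0}$ such that $x(M)=\nu^*(G,M)$ and $x(C\cap M)\ge1$ for every alternating cycle $C$.
\end{lemma}
\begin{proof}
Minimizing $x(M)$ subject to these inequalities is the linear program dual to fractional packing. By the ellipsoid method \cite{GLS81}, it suffices to find an alternating cycle $C$ minimizing $x(C\cap M)$ for a given $x\ge0$. Give weight $0$ to the edges of $M$, and weight $(x_{yy'}+x_{zz'})/2$ to every other edge $yz$. Then an alternating cycle $C$ has weight $x(C\cap M)$. For each $e\in M$, compute a minimum-weight perfect matching $M_e$ of $G-e$, if one exists. The cycle of $M\triangle M_e$ through $e$ is a lightest alternating cycle through $e$.
\end{proof}

The next lemma turns lengths into numbers of edges.

\begin{lemma}\label{lem:subdivide}
Let $N$ be a matching of $G$, let $x\in\R^N_{\ge0}$, and let $g$ be a positive integer. There is a graph $\hat G$ with a matching $\hat N$ and the same exposed vertices such that:
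\begin{enumerate}
\item[(a)] $|\hat N|\le g\,x(N)+|N|$;
\item[(b)] the alternating cycles and augmenting paths $C$ of $G$ correspond bijectively to those $\hat C$ of $\hat G$, and $|\hat C\cap\hat N|\ge g\,x(C\cap N)$;
\item[(c)] every $\hat F\subseteq\hat N$ gives a set $F\subseteq N$ with $|F|\le|\hat F|$ that meets $C$ whenever $\hat F$ meets $\hat C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each $e\in N$ by an alternating path that starts and ends with a matching edge and has $\max\{1,\lceil gx_e\rceil\}$ matching edges. An alternating cycle or augmenting path that meets this path contains all of it. For (c), replace each edge of $\hat F$ by the edge of $N$ it came from.
\end{proof}

\section{The timed blossom search}\label{sec:search}
In Sections~\ref{sec:search}--\ref{sec:cut}, $N$ is a matching of $G$ and $u$ is an exposed vertex. The facts in this section are standard. We prove them in the form that we need.

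\subsection{Growing and shrinking}
The search runs in continuous time $t\ge0$. It maintains a set of \emph{reached} vertices, partitioned into the nodes of a rooted tree. An \emph{outer node} is an odd set of vertices, called \emph{outer vertices}, with a distinguished \emph{base}. The matching $N$ pairs up its other vertices. An \emph{inner node} is a single vertex $z$. Its only child is the outer node with base $z'$, and it is joined to a vertex $p(z)$ of its parent, an outer node, by a non-matching edge. Every outer vertex $x$ has a label $\lambda(x)$, which never changes.

Initially, the tree consists of the outer node $\{u\}$, and $\lambda(u)=0$. At time $t$, we apply the following steps as long as possible.

\paragraph{Grow} Suppose $x$ is outer, $z$ is an unreached neighbor of $x$, and $\lambda(x)+1=t$. If $z$ is exposed, the search \emph{stops}. Otherwise, add the inner node $z$ with $p(z):=x$ and the outer node $\{z'\}$, and set $\lambda(z'):=t$.

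\paragraph{Shrink} Suppose $xy$ is an edge between different outer nodes and $\lambda(x)+\lambda(y)+1=2t$. The lowest common ancestor $K_0$ of these nodes is outer, since an inner node has only one child. Merge all nodes on the two tree paths from $K_0$ to $x$ and to $y$ into one outer node $B$, with the same base as $K_0$. Give each inner vertex $z$ on these paths the label $\lambda(z):=2t-\lambda(z')$.

\medskip
By induction, labels are integers and steps occur at multiples of $1/2$. We denote by $R_t$ the set of vertices reached up to and including time $t$, with $R_t=\emptyset$ for $t<0$.

A \emph{blossom} is a set that is an outer node at some moment, including the singleton outer nodes. The blossoms form a laminar family. In a shrink step, the outer nodes $K_0,K_1,\dots,K_r$ merged into $B$ are the \emph{parts} of $B$, and we write $K_i^+:=B$. The parts other than $K_0$ on each of the two tree paths form a \emph{branch}. One branch may be empty, but $r\ge1$. Exactly $r$ inner vertices are merged, so
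\begin{equation}\label{eq:size}
|B|-1=\sum_{i=0}^r(|K_i|-1)+2r.
\end{equation}
For a blossom $K$, let $a(K)$ be the label of its base and let $\kappa(K):=\max_{x\in K}\lambda(x)$. If the base is not $u$, its matching edge is the \emph{base edge} of $K$.

Define a potential by $\pi(x)=t-\lambda(x)$ on outer vertices, $\pi(z)=\lambda(z')-t$ on inner vertices, and $\pi=0$ on unreached vertices. Neither step changes $\pi$. Until the search stops,
\begin{equation}\label{eq:feasible}
\pi(x)+\pi(y)\le1\qquad\text{for every edge $xy$ that is not inside an outer node.}
\end{equation}
Indeed, the left side increases only when one end is outer and the other is outer or unreached. In both cases a step is applied as soon as it reaches $1$.

\subsection{Paths and labels}
\begin{lemma}\label{lem:paths}
If $x$ belongs to a blossom $K$, then $K$ contains an even path from its base to $x$ with exactly $\lambda(x)-a(K)$ matching edges. In particular,
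\begin{equation}\label{eq:depth}
a(K)\le\lambda(x)\le a(K)+(|K|-1)/2.
\end{equation}
Moreover, at any moment the reached vertices contain an even path from $u$ to each outer vertex $x$ with exactly $\lambda(x)$ matching edges.
\end{lemma}
\begin{proof}
Suppose the first statement holds for all current outer nodes. Let $x$ be outer, and let $b$ be the base of an outer node on the tree path from the root to $x$. Concatenate paths inside the successive outer nodes with the edges $p(z)z$ and $zz'$. Since $\lambda(z')=\lambda(p(z))+1$, we get an even path $P(b,x)$ with $\lambda(x)-\lambda(b)$ matching edges. Taking $b=u$ gives the last statement.

It remains to prove the first statement for a blossom $B$ with base $b$ that is created at time $t$ by an edge $xy$. For a vertex $v$ in a part of $B$, use $P(b,v)$. For an inner vertex $z$, say on the tree path to $x$, follow $P(b,y)$, the edge $yx$, the reverse of $P(z',x)$, and the edge $z'z$. The two paths use different nodes, so this is an even path. The number of its matching edges is
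\[
\lambda(y)-\lambda(b)+\lambda(x)-\lambda(z')+1=2t-\lambda(z')-\lambda(b)=\lambda(z)-\lambda(b).\qedhere
\]
\end{proof}

If $K$ and $K'$ are consecutive outer nodes on a path from the root, then $a(K')=\lambda(x)+1$ for some $x\in K$. Hence
\begin{equation}\label{eq:consecutive}
a(K)<a(K')\le\kappa(K)+1.
\end{equation}

\begin{lemma}\label{lem:labels}
The following statements hold until the search stops.
\begin{enumerate}
\item[(a)] A vertex that becomes outer at time $t$ receives a label in $[t,2t]$.
\item[(b)] Every neighbor of a labelled vertex $y$ is reached by time $\lambda(y)+1$.
\item[(c)] No vertex of a blossom $K$ is reached before time $a(K)$.
\item[(d)] If $B$ is created at time $t$ from parts $K_0,\dots,K_r$, and $a_*:=\min_{i\ge1}a(K_i)$, then
\[
a_*>a(B)\qquad\text{and}\qquad\kappa(B)=\max\{\kappa(K_0),\,2t-a_*\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The label of a base is the time at which it was reached. Thus $0\le\lambda(z')\le t$ in a shrink step, which gives (a). By (a), $y$ is outer by time $\lambda(y)$, so \eqref{eq:feasible} and the grow step give (b). Statement (c) follows by induction from \eqref{eq:consecutive}, because an inner vertex is reached together with its mate.

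For (d), the inequality is \eqref{eq:consecutive}. We show by induction that $a(K)+\kappa(K)$ is at most twice the creation time of $K$. This is clear for singletons. In a shrink step, the largest new label is $2t-a_*$, and $\kappa(K_i)\le 2t-a(K_i)$ for every $i$. This gives the formula for $\kappa(B)$, and also $\kappa(B)\le2t-a(B)$.
\end{proof}

For the rest of this section and in the next one, fix an integer $T\ge1$ such that the search has not stopped by time $T$. Labels and blossoms are those created by time $T$. For a blossom $K$, define
\[
\sigma(K):=\begin{cases}
\text{twice the creation time of $K^+$}, & \text{if $K$ is not a maximal blossom},\\
2T+1, & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:neighbor}
Let $K$ be a blossom, and let $xy$ be an edge such that $x\in K$, $y\notin K$, and $y$ is labelled. Then $\lambda(x)+\lambda(y)+1\ge\sigma(K)$. If $xy\in N$, then $\lambda(x)+\lambda(y)\ge\sigma(K)$.
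\end{lemma}
\begin{proof}
Suppose some blossom contains both ends, and the first one is created at time $t$. Then $2t\ge\sigma(K)$. Inequality \eqref{eq:feasible} holds just before this step, and both ends are outer just after it, so $2t-\lambda(x)-\lambda(y)\le1$. If no blossom contains both ends, then \eqref{eq:feasible} is strict after the steps at time $T$, and so $\lambda(x)+\lambda(y)+1\ge2T+1\ge\sigma(K)$.

If $xy\in N$, then $x$ is the base of $K$ and $y$ was an inner vertex. It received the label $2t-\lambda(x)$ in a step at a time $t$ that created a blossom properly containing $K$.
\end{proof}

\section{Hidden and crossed blossoms}\label{sec:count}
From now on, the times $s,t,\tau$ are integers. For a blossom $K$, let
\[
S(K):=\{\tau\in\Z: a(K)<\tau\le\kappa(K)\},\qquad
I(K):=\{\tau\in S(K):\tau<\sigma(K)-\kappa(K)\}.
\]
Thus $I(K)$ is an initial segment of $S(K)$, possibly empty.

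\begin{definition}[hidden, crossed]
A blossom $K$ is \emph{hidden} at time $t$ if $t\in I(K)$. It is \emph{crossed} at time $t$ if it is not maximal, $\sigma(K)-t\in I(K)$, and $t\le\kappa(K^+)$.
\end{definition}

A blossom can be hidden at a time before it is created. If $K$ is crossed at time $t$, then
\begin{equation}\label{eq:crossed}
\kappa(K)<t<\sigma(K)-a(K).
\end{equation}

For a blossom $B$ and an integer $s$, let $d(B,s):=|\{\tau\in S(B):\tau\le s\}|$. Let $W(B,s)$ be the number of pairs $(K,t)$ such that
\begin{itemize}
\item $K\subsetneq B$ is a blossom, $t>s$, and $K$ is hidden or crossed at time $t$; and
\item no blossom $K'$ with $K\subsetneq K'\subsetneq B$ is hidden at time $t$.
\end{itemize}
We want to bound $W$ by the size of $B$. The term $2d(B,s)$ in the following lemma will pay for the times at which $B$ itself is hidden or crossed.

\begin{lemma}\label{lem:count}
For every blossom $B$ and every integer $s$,
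\[
W(B,s)+2d(B,s)\le|B|-1.
\]
\end{lemma}
\begin{proof}
We use induction on $|B|$. For a singleton, both sides are $0$. Otherwise, let $B$ be created by an edge $xy$ with $\lambda(x)\ge\lambda(y)$, and let $K_0,\dots,K_r$ be its parts. Write $a:=a(B)$, $a_i:=a(K_i)$, $\kappa_i:=\kappa(K_i)$, $I_i:=I(K_i)$ and $a_*:=\min_{i\ge1}a_i$. All parts have the same value
\[
\sigma:=\sigma(K_i)=\lambda(x)+\lambda(y)+1.
\]
Every time counted in $W(B,s)$ belongs to $S(B)$, so we may assume $a\le s\le\kappa(B)$. Then $d(B,s)=s-a$. Define
\[
\theta:=\max\big\{a,\min\{s,\sigma-s-1\}\big\},
\]
and for $i=0,\dots,r$ let
\[
h_i:=|\{\tau\in I_i:\tau>s\}|,\qquad
q_i:=|\{\tau\in I_i:\sigma-\kappa(B)\le\tau\le\theta\}|.
\]

The part $K_i$ is hidden at $h_i$ times after $s$. If it is crossed at a time $t>s$, then $\tau=\sigma-t$ belongs to $I_i$ and satisfies $\sigma-\kappa(B)\le\tau\le\sigma-s-1$. Such a $\tau$ is counted in $h_i$ or in $q_i$. So $K_i$ itself contributes at most $2h_i+q_i$ pairs to $W(B,s)$. A blossom properly contained in $K_i$ contributes only at times $t>\max\{s,a_i\}$ outside $I_i$, that is, after $s_i:=\max\{s,a_i+|I_i|\}$. Since $d(K_i,s_i)=d(K_i,s)+h_i$, the induction hypothesis gives
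\begin{equation}\label{eq:induction}
W(B,s)\le\sum_{i=0}^r\big(W(K_i,s_i)+2h_i+q_i\big)
\le\sum_{i=0}^r\big(|K_i|-1-2d(K_i,s)+q_i\big).
\end{equation}

Say that $K_0$ \emph{covers} $\tau$ if $a<\tau\le\kappa_0$, and that $K_i$ with $i\ge1$ \emph{covers} $\tau$ if $a_i\le\tau\le\kappa_i$. Let $\mu(\tau)$ be the number of parts covering $\tau$. Then
\[
\sum_{a<\tau\le s}\mu(\tau)\le r+\sum_{i=0}^r d(K_i,s).
\]
By \eqref{eq:size} and \eqref{eq:induction}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{i=0}^r q_i+2(s-a)\le2\sum_{a<\tau\le s}\mu(\tau).
\end{equation}
We will use two consequences of \eqref{eq:consecutive}.
\begin{enumerate}
\item[(C1)] The parts on the tree path from $K_0$ to $K_i$ together cover every $\tau$ with $a<\tau\le\kappa_i$.
\item[(C2)] Some branch starts with a part whose base has label $a_*$. If this branch ends at $v\in\{x,y\}$, then its parts together cover every $\tau$ with $a_*\le\tau\le\lambda(v)$.
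\end{enumerate}
Let $q(\tau)$ be the number of indices $i$ for which $\tau$ is counted in $q_i$. Then $q(\tau)\le\mu(\tau)$ and $\sum_i q_i=\sum_{a<\tau\le\theta}q(\tau)$.

\begin{claim}\label{cl:low}
If $a<\tau\le\theta$, then $q(\tau)+2\le2\mu(\tau)$.
\end{claim}
\begin{cproof}
We have $\tau\le(\sigma-1)/2\le\lambda(x)$, so $\mu(\tau)\ge1$ by (C1). The claim can only fail if $\mu(\tau)=q(\tau)=1$. Suppose this happens, and let $K_i$ be the unique part covering $\tau$. Then
\begin{equation}\label{eq:bad}
\sigma-\kappa(B)\le\tau<\sigma-\kappa_i.
\end{equation}

First, suppose $\tau>\lambda(y)$. The vertex $x$ is reached by time $\lambda(y)+1\le\tau$, by Lemma~\ref{lem:labels}(b). By Lemma~\ref{lem:labels}(c), the base of the part containing $x$ has label at most $\tau$. As $a<\tau\le\lambda(x)$, this part covers $\tau$, so it is $K_i$. Now \eqref{eq:bad} gives $\tau<\sigma-\lambda(x)=\lambda(y)+1$, a contradiction.

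Second, suppose $\tau\le\lambda(y)$. By (C1), each of the tree paths from $K_0$ to $x$ and to $y$ contains a part covering $\tau$. Hence $i=0$. By \eqref{eq:bad}, $\kappa(B)>\kappa_0$. Lemma~\ref{lem:labels}(d) then gives $\kappa(B)=\sigma-a_*$, and so $\tau\ge a_*$. By (C2), a part other than $K_0$ covers $\tau$, a contradiction.
\end{cproof}

\begin{claim}\label{cl:high}
$\sum_{\theta<\tau\le s}\mu(\tau)\ge s-\theta$.
\end{claim}
\begin{cproof}
We may assume $\theta<s$. If some $\kappa_i\ge s$, the claim follows from (C1). Otherwise, Lemma~\ref{lem:labels}(d) gives $s\le\kappa(B)=\sigma-a_*$. It follows that $\theta=\sigma-s-1\ge a_*-1\ge a$. Also $\lambda(x)<s$, and hence $\lambda(y)=\sigma-1-\lambda(x)>\theta$.

Let $v$ be as in (C2), and let $\bar v$ be the other end of $xy$. The branch ending at $v$ covers all $\tau$ with $\theta<\tau\le\lambda(v)$. By (C1), the remaining parts cover all $\tau$ with $\theta<\tau\le\lambda(\bar v)$. Thus the sum is at least
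\[
\lambda(x)+\lambda(y)-2\theta=\sigma-1-2\theta=s-\theta.\qedhere
\]
\end{cproof}

Summing Claim~\ref{cl:low} over $\tau$ and adding twice Claim~\ref{cl:high} proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:count}
For every blossom $B$, there are at most $|B|-1$ pairs $(K,t)$ such that $K\subseteq B$ is a blossom that is hidden or crossed at time $t$, and no blossom $K'$ with $K\subsetneq K'\subseteq B$ is hidden at time $t$.
\end{corollary}
\begin{proof}
Let $s:=a(B)+|I(B)|$. At most $2|I(B)|=2d(B,s)$ of the pairs have $K=B$. The others have $t>s$ and are counted in $W(B,s)$.
\end{proof}

\section{Cutting out a ball}\label{sec:cut}
We now show that deleting few matching edges gives a ball a barrier as its boundary.

\begin{lemma}\label{lem:cut}
Let $1\le w\le T$ be integers, and suppose the search from $u$ has not stopped by time $T$. In time polynomial in $T$ and the size of $G$, one can find $F\subseteq N$ and $X\subseteq Q\subseteq R_T\setminus V(F)$ such that:
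\begin{enumerate}
\item[(a)] $|F|\le3|R_T|/w$;
\item[(b)] $u\in Q\setminus X$, $R_{T-2w}\subseteq Q\cup V(F)$, and no edge of $N$ leaves $Q$;
\item[(c)] every neighbor of a vertex of $Q\setminus X$ belongs to $Q\cup V(F)$;
\item[(d)] every component of $G[Q\setminus X]$ is contained in a blossom created by time $T$;
\item[(e)] for every $z\in X$, the vertex $z'$ is the base of a blossom $K(z)$ that has at most $w$ vertices and is a component of $G[Q\setminus X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a blossom \emph{small} if it has at most $w$ vertices and does not contain $u$. For each time $t$, define two subsets of $N$. The set $F_1(t)$ consists of the base edges of the small blossoms that are hidden or crossed at time $t$ and are not properly contained in a small blossom hidden at time $t$. The set $F_2(t)$ consists of the edges of $N$ that have an end with label $t$.

The maximal small blossoms are disjoint subsets of $R_T$, and all blossoms inside them are small. So Corollary~\ref{cor:count} gives $\sum_t|F_1(t)|\le|R_T|$. Clearly also $\sum_t|F_2(t)|\le|R_T|$. Fix $t$ with $T-w<t\le T$ such that
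\[
|F_1(t)|+|F_2(t)|\le2|R_T|/w.
\]

Let $D$ be the set of vertices with label less than $t$. By Lemma~\ref{lem:labels}(a), $D\subseteq R_t$. Consider an edge $zz'\in N$ with $z'\in D$ and $z\notin D$. The end of a matching edge that is added as an inner vertex never has the smaller label, so $\{z'\}$ is a blossom. Let $K(z)$ be the largest blossom with $z'\in K(z)\subseteq D$. Its base is $z'$, because $z\notin K(z)$. These blossoms are maximal among the blossoms contained in $D$ and have distinct bases, so they are disjoint. Let $F_3$ be the set of such edges $zz'$ with $|K(z)|>w$. Then $|F_3|\le|R_T|/w$.

Let $Y$ be the union of the small blossoms hidden at time $t$, and set
\[
F:=F_1(t)\cup F_2(t)\cup F_3,\qquad Q:=R_t\setminus(Y\cup V(F)),\qquad X:=Q\setminus D.
\]
Then (a) holds.

For (b), we have $u\in D$ since $t\ge1$, and $u\notin Y\cup V(F)$. If a small blossom $K$ is hidden at time $t$, then \eqref{eq:depth} gives $a(K)\ge t-(w-1)/2>T-2w$. By Lemma~\ref{lem:labels}(c), $K$ is disjoint from $R_{T-2w}$. No matching edge leaves $R_t$, and a matching edge leaving $Y$ belongs to $F_1(t)$. This proves (b).

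If $K$ is hidden at time $t$, then it has no neighbor in $D\setminus K$. Indeed, Lemma~\ref{lem:neighbor} would give $\kappa(K)+t\ge\sigma(K)$, contrary to $t\in I(K)$. Moreover, all neighbors of $D$ lie in $R_t$ by Lemma~\ref{lem:labels}(b). This proves (c). For $x,y\in D$ we have $\lambda(x)+\lambda(y)+1<2T+1$, so by Lemma~\ref{lem:neighbor} no edge of $G[D]$ leaves a maximal blossom. This proves (d).

It remains to prove (e). Let $z\in X$. The edge $zz'$ was added to the tree by time $t$, so one of its ends has label at most $t$. Since $zz'\notin F_2(t)$ and $z\notin D$, we have $z'\in D$, and $z$ is unlabelled or $\lambda(z)>t$. Let $K:=K(z)$. It is small because $zz'\notin F_3$.

\begin{claim}\label{cl:inside}
$K\subseteq Q\setminus X$, and $K$ is not crossed at time $t$.
\end{claim}
\begin{cproof}
By (b), $z'\in Q$. Hence $K$ is not contained in a small hidden blossom. Since $zz'\notin F_1(t)$, it follows that $K$ is not crossed. Also $K$ contains no hidden blossom, since a hidden blossom has a vertex outside $D$. By laminarity, $K\cap Y=\emptyset$.

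Every edge of $F$ has an end outside $D$. This is clear for $F_2(t)$ and $F_3$. For the base edge of a hidden blossom, it holds because the blossom has no neighbor in the rest of $D$. For the base edge of a crossed blossom, it follows from \eqref{eq:crossed} and the second statement of Lemma~\ref{lem:neighbor}. Every matching edge meeting $K$ is either $zz'$ or has both ends in $K\subseteq D$. Thus $K\cap V(F)=\emptyset$.
\end{cproof}

The blossom $K$ is connected by Lemma~\ref{lem:paths}. Suppose it has a neighbor in $D\setminus K$. Then $K$ is not maximal, as we saw in the proof of (d), and Lemma~\ref{lem:neighbor} gives $\sigma(K)-t\le\kappa(K)$. By the choice of $K$, we have $\kappa(K)<t\le\kappa(K^+)$. If $z\in K^+$, then $t<\lambda(z)=\sigma(K)-a(K)$. Otherwise $K^+$ has the same base as $K$, and Lemma~\ref{lem:labels}(d) gives $t\le\kappa(K^+)<\sigma(K)-a(K)$. In both cases,
\[
a(K)<\sigma(K)-t\le\kappa(K)\qquad\text{and}\qquad \sigma(K)-t<\sigma(K)-\kappa(K).
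\]
So $K$ is crossed at time $t$, contradicting Claim~\ref{cl:inside}. This proves (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By linear programming duality, there is $x\in\R^N_{\ge0}$ with $x(N)\le k$ and $x(P\cap N)\ge1$ for every augmenting path $P$. Let $m:=|N|$ and apply Lemma~\ref{lem:subdivide} with an arbitrary positive integer $g$. The graph $\hat G$ has at most $2gk+2m+2$ vertices, and each of its augmenting paths has at least $g$ matching edges.

Run the search in $\hat G$ from an exposed vertex $u$. If it stops at time $t$, then Lemma~\ref{lem:paths} gives an augmenting path with $t-1$ matching edges. So it has not stopped by time $g$. Apply Lemma~\ref{lem:cut} with $w=T=g$. By (c) and (e), the sets $K(z)$ with $z\in X$ are distinct odd components of $\hat G-V(F)-X$. By (b) and (e), the component of $\hat G[Q\setminus X]$ containing $u$ is a further odd component, since its other vertices are matched among themselves. Hence $\hat G-V(F)$ has no perfect matching, which means that $F$ meets every augmenting path.

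By Lemma~\ref{lem:subdivide}(c), the augmenting paths of $G$ can be met by at most $6k+(6m+6)/g$ edges of $N$. Letting $g$ tend to infinity proves the theorem.
\end{proof}

\section{Forcing sets for graphs of large alternating girth}\label{sec:girth}
In this section, we apply Lemma~\ref{lem:cut} recursively. Fix a number $k\ge2$, and let
\[
L:=\lfloor\log(10k)\rfloor+1,\qquad H:=\sum_{j=1}^L\frac1j,\qquad c_1:=1500+2c_0,
\]
where $c_0$ is the constant in Theorem~\ref{thm:seymour}.

\begin{prop}\label{prop:girth}
Let $g\ge40HL$ be an integer. Let $G$ be a graph on $n$ vertices, where $2g\le n\le kg$, and let $M$ be a perfect matching such that every alternating cycle has at least $g$ edges in $M$. Then one can find in polynomial time a forcing set of size at most $c_1H\,(n/g)\log(n/g)$.
\end{prop}
\begin{proof}
We use induction on $n$, with $k$ and $g$ fixed. Subgraphs with fewer than $2g$ vertices have no alternating cycle. If an edge of $M$ lies on no alternating cycle, we can delete its ends at no cost. So assume that every edge of $M$ lies on an alternating cycle.

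By the \emph{search from $u$} we mean the search from $u$ in the graph $G-e$ with the matching $M-e$, where $e=uu'$. If it stops at time $t$, then Lemma~\ref{lem:paths} gives an alternating cycle through $e$ with $t$ edges in $M$. So it does not stop before time $g$.

\begin{claim}\label{cl:root}
We can find a vertex $u$ such that, in the search from $u$, every blossom created by time $g/5$ has at most $n/2$ vertices.
\end{claim}
\begin{cproof}
Try an arbitrary vertex. Suppose its search creates a blossom $B$ with $|B|>n/2$ by time $g/5$. Let $b$ be the base of $B$, and let $u$ be the mate of $b$ in $M$. We show that in the search from $u$, no vertex of $B$ is outer by time $g/5$, which proves the claim.

Otherwise, Lemmas~\ref{lem:paths} and~\ref{lem:labels}(a) give an even path from $u$ to a vertex of $B$ with at most $2g/5$ matching edges. Let $y$ be its first vertex in $B$. The path enters $y$ by a non-matching edge, since $bu$ is the only edge of $M$ leaving $B$. By the same lemmas, $B$ contains an even path from $b$ to $y$ with at most $2g/5$ matching edges. The two paths to $y$ and the edge $bu$ form an alternating cycle with at most $4g/5+1<g$ edges in $M$, a contradiction.
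\end{cproof}

Fix this vertex $u$ and the edge $e=uu'$.

\begin{claim}\label{cl:alive}
For every integer $t$ with $0\le t<g$, we have $|R_t|\ge2t+1$.
\end{claim}
\begin{cproof}
Suppose no step occurs after time $t$. Then the outer nodes are odd components of the graph obtained from $G-e$ by deleting the inner vertices. There are more outer nodes than inner vertices, so $G-e$ has no perfect matching. This is impossible, since $e$ lies on an alternating cycle.

The first step after time $t$ involves a vertex that is outer at time $t$ and has label at least $t$. By Lemma~\ref{lem:paths}, $R_t$ contains a path with at least $2t+1$ vertices.
\end{cproof}

\paragraph{Choosing the radius}
For $\lfloor g/10\rfloor\le t\le g/5$, let $j(t):=\lfloor\log(n/|R_t|)\rfloor+1$. This is nonincreasing in $t$. By Claim~\ref{cl:alive}, $|R_t|\ge g/10$, and since $n\ge2g$ we obtain
\begin{equation}\label{eq:j}
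1\le j(t)\le L\qquad\text{and}\qquad j(t)\le\log(10n/g)+1\le6\log(n/g).
\end{equation}
For $j=1,\dots,L$, let $w_j:=\lfloor g/(20Hj)\rfloor$, so that $w_j\ge g/(40Hj)\ge1$. Start with $t=\lfloor g/10\rfloor$. As long as $j(t+2w_{j(t)})<j(t)$, replace $t$ by $t+2w_{j(t)}$. Each value of $j$ occurs at most once and $\sum_j2w_j\le g/10$, so all times considered are at most $g/5$.

For the final $t$, let $j:=j(t)$, $w:=w_j$, $T:=t+2w$ and $r:=|R_t|$. Since $j(T)=j$, we have $|R_T|\le2r$ and $|R_T|\le n/2^{j-1}$. Apply Lemma~\ref{lem:cut} to obtain $F$, $X$ and $Q$. We put $F+e$ into the forcing set. As $r\ge g/10$,
\begin{equation}\label{eq:cutcost}
|F|+1\le\frac{6r}{w}+\frac{10r}{g}\le\frac{250H}{g}\,rj.
\end{equation}
The remaining alternating cycles lie in $G':=G-V(F+e)$.

\paragraph{Cycles through the barrier}
Let $U:=X\cup\bigcup_{z\in X}K(z)$. Define a digraph $\Gamma$ on $X$ with an arc $(z,y)$ whenever a non-matching edge joins $K(z)$ to $y$. Give $z$ the weight $(|K(z)|+1)/(2g)$, so that the total weight is $|U|/(2g)$.

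Every directed cycle of $\Gamma$ gives an alternating cycle of $G$. Indeed, replace each arc $(z,y)$ by the edge $zz'$, an even path in $K(z)$ from Lemma~\ref{lem:paths}, and the non-matching edge to $y$. This cycle has at least $2g$ vertices, so the directed cycle has weight at least $1$. If the total weight is less than $1$, then $\Gamma$ is acyclic and we set $Z:=\emptyset$. Otherwise, Theorem~\ref{thm:seymour} gives a set $Z\subseteq X$ meeting every directed cycle, with
\begin{equation}\label{eq:barriercost}
|Z|\le c_0\,\frac{|U|}{2g}\,\log(2n/g)\,\log\log(2k)\le\frac{2c_0H}{g}\,|U|\log(n/g).
\end{equation}
Here we used $n\ge2g$ and $\log\log(2k)\le\log L\le2H$. We put the edges $zz'$ with $z\in Z$ into the forcing set.

These edges meet every alternating cycle $C$ of $G'$ that has a vertex in $X$. To see this, let $M'$ be the perfect matching of $G'$ obtained by switching $M$ along $C$, and let $z\in X\cap V(C)$. The set $K(z)$ is an odd component of $G'-X$, so some edge of $M'$ joins it to a vertex $y\in X$. The only edge of $M$ leaving $K(z)$ is $zz'$, which is not in $M'$. Thus the edge to $y$ is a non-matching edge of $C$. We have shown that each vertex of $X\cap V(C)$ has an out-neighbor in $X\cap V(C)$. This set therefore contains a directed cycle of $\Gamma$, and so meets $Z$.

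\paragraph{The other cycles}
Define the \emph{pieces} to be the set $O:=V(G')\setminus Q$ and the sets $V(C)\setminus\{u\}$, where $C$ ranges over the components of $G[Q\setminus X]$ other than the blossoms $K(z)$. By Lemma~\ref{lem:cut}(b) and (e), $M$ induces a perfect matching on each piece. By Lemma~\ref{lem:cut}(c), an alternating cycle of $G'$ that avoids $X$ lies in a piece or in some $K(z)$. The latter is impossible because $|K(z)|\le w<2g$.

Let $\mathcal P$ be the family of pieces with at least $2g$ vertices. Each has fewer than $n$ vertices. We apply the induction hypothesis to $G[P]$ for every $P\in\mathcal P$ and add the resulting sets. This completes a forcing set of $M$. To bound its size, let
\[
\Delta:=n\log(n/g)-\sum_{P\in\mathcal P}|P|\log(|P|/g).
\]
A vertex in $P\in\mathcal P$ contributes $\log(n/|P|)\ge0$ to $\Delta$, and every other vertex contributes $\log(n/g)$. Since $U$ is disjoint from the pieces,
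\[
\Delta\ge|U|\log(n/g).
\]
By Lemma~\ref{lem:cut}(d) and Claim~\ref{cl:root}, a piece other than $O$ has at most $\min\{n/2,\,n/2^{j-1}\}\le n/2^{j/2}$ vertices. Together with \eqref{eq:j}, this shows that every vertex outside $O$ contributes at least $j/6$. The set $R_t=R_{T-2w}$ is disjoint from $O$ by Lemma~\ref{lem:cut}(b), so
\[
\Delta\ge rj/6.
\]
Hence the edges counted in \eqref{eq:cutcost} and \eqref{eq:barriercost} number at most $c_1H\Delta/g$. The whole forcing set has size at most
\[
\frac{c_1H}{g}\Big(\Delta+\sum_{P\in\mathcal P}|P|\log(|P|/g)\Big)=c_1H\,\frac ng\log\frac ng.
\]
The pieces are disjoint and avoid $u$, so there are at most $n$ recursive calls. Each takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu^*:=\nu^*(G,M)$ and $m:=|M|$, so that $1\le\nu^*\le m$. Compute the vector $x$ of Lemma~\ref{lem:lp}. Set $k:=4\nu^*$ and $g:=m+40L^2$. Then $g\ge40HL$, and $g$ is polynomial in $m$. Lemma~\ref{lem:subdivide} gives a graph with at most $2(g\nu^*+m)\le kg$ vertices in which every alternating cycle has at least $g$ matching edges. It has an alternating cycle, and hence at least $2g$ vertices.

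Proposition~\ref{prop:girth} and Lemma~\ref{lem:subdivide}(c) give a forcing set of $M$ of size at most $c_1Hk\log k$ in polynomial time. Since $k\ge4$, we have $H\le1+\ln L=O(\log\log k)$. So the size is $O(\rho(\nu^*))$.
\end{proof}

\section{Cycles and paths in bidirected graphs}\label{sec:bidirected}
A \emph{bidirected graph} is a graph in which each end of each edge has a sign, $+$ or $-$. A path in it is required to use opposite signs at each internal vertex, and a cycle to use opposite signs at each vertex. In a fractional packing of paths or cycles, every vertex has capacity $1$.

\begin{corollary}\label{cor:bidirected}
Let $B$ be a bidirected graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If the maximum value of a fractional packing of cycles is $k\ge1$, then one can find in polynomial time at most $c\,\rho(k)$ vertices that meet every cycle. In particular, a minimum feedback vertex set of $B$ can be approximated within a factor of $O(\log n\log\log n)$.
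\item[(b)] Let $A_1,A_2$ be sets of vertices. If every fractional packing of paths from $A_1$ to $A_2$ has value at most $k$, then some set of at most $6k$ vertices meets all such paths.
\end{enumerate}
\end{corollary}
\begin{proof}
Replace each vertex $v$ by a matching edge $v^+v^-$, and attach each edge end at $v$ to $v^+$ or $v^-$ according to its sign. The cycles of $B$ become the alternating cycles of this graph, and the vertices of a cycle become its matching edges. So (a) follows from Theorem~\ref{thm:main}, as $k\le n$ is a lower bound on the size of every feedback vertex set.

For (b), add exposed vertices $u_1$ and $u_2$, and join $u_i$ to both $v^+$ and $v^-$ for every $v\in A_i$. A set of vertices of $B$ is the vertex set of a path from $A_1$ to $A_2$ exactly when it corresponds to the set of matching edges of an augmenting path. Now apply Theorem~\ref{thm:paths}.
\end{proof}

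\end{document}
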